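\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\bF}{\bar F}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\bPsi}{\bar\Psi}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{On the Failure of the Graded Foulkes Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi_{(b^a)}$ denote the set of set partitions with $a$ blocks of size $b$. Zhu has conjectured that for $a\ge b$, the orbit harmonics ideal of $\Pi_{(b^a)}$ is contained in that of $\Pi_{(a^b)}$. This would imply Foulkes' conjecture. We give two proofs that Zhu's conjecture is false. The containment fails for $b=3$ and all $a\ge5$, and it fails for all $a>b\ge3$ with $a\not\equiv0,1\pmod b$. We also show that the inequality of graded characters which it predicts is false for infinitely many pairs $(a,b)$.
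\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Let $n=rs$, and let $\Pi=\Pi_{(s^r)}$ denote the set of set partitions of $[n]=\{1,\dots,n\}$ into $r$ blocks of size $s$. We view an element of $\Pi$ as a point of $\C^{\binom n2}$ whose coordinate $z_{uv}=z_{vu}$ is $1$ if $u$ and $v$ share a block and is $0$ otherwise. Let $I(\Pi)\subseteq\C[z]$ be the vanishing ideal of $\Pi$, and let $\gr I(\Pi)$ be the ideal spanned by the top degree components of its elements. The orbit harmonics ring of $\Pi$ is the graded $S_n$-module
$$R(\Pi)=\C[z]/\gr I(\Pi).$$
We write $U$ for the space of functions on $\Pi$, and $U_{\le d}$ for the subspace given by polynomials of degree at most $d$. A homogeneous polynomial of degree $d$ lies in $\gr I(\Pi)$ exactly when it defines a function in $U_{\le d-1}$. Thus $R(\Pi)_d\cong U_{\le d}/U_{\le d-1}$, and the graded Frobenius image of $R(\Pi)$ is a $q$-analog of the plethysm $h_r[h_s]$. For example, when $r=s=2$ it is $s_4+q\,s_{2,2}$.

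In \cite{Fou}, Foulkes conjectured that $h_a[h_b]-h_b[h_a]$ is Schur positive for $a\ge b$. This is known for $b\le5$ \cite{Thr,DS,McK,MN,CIM}, and for $a$ large in terms of $b$ \cite{Brion}. Two recent preprints treat $b=6$ \cite{OA1} and $a\ge b(b-1)$ \cite{OA2}. Most of this work uses the Foulkes--Howe map, which M\"uller and Neunh\"offer \cite{MN} found to be singular at $a=b=5$. Zhu \cite[Conjecture 3.2]{Zhu} proposed a different map. He conjectured that
\begin{equation}\label{e-zhu}
\gr I(\Pi_{(b^a)})\subseteq\gr I(\Pi_{(a^b)})
\end{equation}
for all $a\ge b$. This would give a surjection $R(\Pi_{(b^a)})\to R(\Pi_{(a^b)})$ of graded $S_n$-modules, and hence a graded form of Foulkes' conjecture. The containment is trivial when $a=b$ or $b=1$, and Zhu \cite[Theorem 3.3]{Zhu} proved it when $b=2$. As far as we know, no other case has been decided.

Our purpose is to disprove this conjecture. We show the following.
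\begin{enumerate}[i)]
\item For $b=3$, \eqref{e-zhu} fails for every $a\ge5$.
\item For $b=3$ and $a=6,10,14,\dots$, there is no surjection of graded $S_n$-modules from $R(\Pi_{(b^a)})$ to $R(\Pi_{(a^b)})$ at all.
\item For every $b\ge3$, \eqref{e-zhu} fails for every $a>b$ with $a\not\equiv0,1\pmod b$.
\end{enumerate}
These statements concern the grading, and they do not contradict Foulkes' conjecture itself.

Both of our proofs take place in a ring of multisymmetric polynomials. See \cite{Bri} for earlier use of such rings on Foulkes' problem. Let $\Lambda_r=\C[x_1,y_1,\dots,x_r,y_r]^{S_r}$, where $S_r$ permutes the $r$ points $(x_l,y_l)$. This ring is bigraded by the degrees in $x$ and $y$, and we call the total degree the \emph{weight}. For $i+j\ge1$, set $p_{ij}=\sum_l x_l^iy_l^j$. Let $J_s\subseteq\Lambda_r$ be the ideal of elements all of whose monomials have degree greater than $s$ in some point, and set
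$$A_{r,s}=\Lambda_r/J_s.$$
In either ring, $\m$ denotes the ideal generated by the elements of positive weight. We need two classical facts.
\begin{enumerate}[(A)]
\item The ring $\Lambda_r$ is generated by the $p_{ij}$ with $i+j\le r$ \cite[Chapter II]{Weyl}. In particular, an element of weight greater than $kr$ lies in $\m^{k+1}$.
\item The ideal $J_s$ is generated by the $p_{ij}$ with $i+j>s$. Indeed, when the orbit sum of a monomial of degree greater than $s$ in some point is expanded into power sums by inclusion-exclusion, every term has such a factor.
\end{enumerate}

Now write $[n]=X\sqcup Y\sqcup Z$ and $w=|X|+|Y|$. Let $H=S_X\times S_Y\times S_Z$, and let $\av_H$ denote averaging over $H$. For a set partition $\pi$ of $X\cup Y$ with $|\pi|$ blocks, we choose a spanning tree on each block and let $z_\pi$ be the product of the $z_{uv}$ over all the edges. Thus $z_\pi$ has degree $w-|\pi|$. We also set $p_\pi=\prod_{C\in\pi}p_{|C\cap X|,|C\cap Y|}$.

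\begin{lem}\label{l-iso}
There is a linear isomorphism $\Theta$ from $U^H$ to the part of $A_{r,s}$ of bidegree $(|X|,|Y|)$ such that $\Theta(\av_Hz_\pi)=p_\pi$. It maps $U_{\le d}^H$ onto the part of $\m^{w-d}$ of that bidegree.
\end{lem}

\begin{proof}
The $S_Z$-orbits on $\Pi$ correspond, by restriction, to the set partitions of $X\cup Y$ with at most $r$ blocks, each of size at most $s$. For an $S_Z$-invariant function $h$, we may therefore define
$$\Theta(h)=\sum_c h(\ker c)\prod_{u\in X}x_{c(u)}\prod_{u\in Y}y_{c(u)}.$$
Here $c$ runs over the maps $X\cup Y\to[r]$ with fibers of size at most $s$, and $\ker c$ is the set partition into nonempty fibers. If $h\in U^H$, then the coefficient of a monomial is a positive multiple of the value of $h$ on the corresponding $H$-orbit. So $\Theta$ is an isomorphism on $U^H$. Since $\Theta$ is unchanged by the action of $S_X\times S_Y$, we have $\Theta(\av_Hz_\pi)=\Theta(z_\pi)=p_\pi$.

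It remains to show that the $S_Z$-average of a monomial of degree at most $d$ agrees on $\Pi$ with a combination of the $z_\pi$ with $w-|\pi|\le d$. View the monomial as a graph on $[n]$, and set $z_{uu}=1$. The average is proportional to a sum over the injective maps $[n]\to[n]$ which fix $X\cup Y$ pointwise. By inclusion-exclusion, it is a combination of sums in which some vertices have been identified and the remaining vertices outside $X\cup Y$ range freely over $[n]$. Consider a connected component with $m$ free vertices in such a sum. If it misses $X\cup Y$, then it contributes the factor $rs^m$. Otherwise it contributes $s^m$ if its vertices in $X\cup Y$ lie in one block, and $0$ if they do not. So each sum is a multiple of some $z_\pi$, and $w-|\pi|$ is at most the number of edges.
\end{proof}

By a \emph{form of length $\ell$}, we mean a linear combination of products of exactly $\ell$ symbols $p_{ij}$, all products having the same bidegree. A form can be evaluated in every $A_{r,s}$.

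\begin{lem}\label{l-test}
Suppose that \eqref{e-zhu} holds for $(a,b)$, and let $\rho$ be a form of length $\ell$ and weight $w\le ab$. If $\rho\in\m^{\ell+1}$ in $A_{a,b}$, then $\rho\in\m^{\ell+1}$ in $A_{b,a}$. The same is true with $\m^{\ell+1}+(p_{10})$ in place of $\m^{\ell+1}$.
\end{lem}

\begin{proof}
Write $\rho=\sum c_\pi p_\pi$ with $|\pi|=\ell$. The polynomial $\sum c_\pi\av_Hz_\pi$ is homogeneous of degree $w-\ell$. By Lemma \ref{l-iso}, it lies in $\gr I(\Pi_{(s^r)})$ if and only if $\rho\in\m^{\ell+1}$ in $A_{r,s}$. This gives the first statement.

For the second, we may assume $X\neq\emptyset$. Let $H'$ be the group obtained by moving one element from $X$ to $Z$. Evaluating on the $\av_{H'}z_\pi$, we see that $\av_H:U^{H'}\to U^H$ corresponds to multiplication by $p_{10}$. This map commutes with any $S_n$-equivariant projection of $U$ onto $U_{\le w-\ell}$. Hence $(p_{10})\cap\m^\ell=p_{10}\m^{\ell-1}$ in our bidegree. So if $\rho\in\m^{\ell+1}+(p_{10})$ in $A_{a,b}$, then $\rho-p_{10}\rho'\in\m^{\ell+1}$ for some form $\rho'$ of length $\ell-1$, and the first statement applies.
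\end{proof}

Thus we look for a form which is equal to a combination of longer products in $A_{a,b}$, but not in $A_{b,a}$.

In Section \ref{s-direct}, we do this for $b=3$, where everything can be computed explicitly. This proves i) and ii).

In Section \ref{s-gen}, we treat an arbitrary $b$. There the form is a single coefficient of a generating function, and we construct a linear functional on $A_{b,a}$ which detects it. This proves iii).

In Section \ref{s-rest}, we explain why that form says nothing about the two remaining residue classes.

\section{Proof by Direct Computation}\label{s-direct}

\subsection{Preliminaries}

We set $f_i=p_{i0}/i$ and $\phi_i=p_{i-1,1}$ for $i\ge1$, and $\psi_i=p_{i-2,2}$ for $i\ge2$. We also set $\psi_1=0$. The subscript is the weight in each case. In $\Lambda_r[[t]]$, we have the series
$$F=\sum_if_it^i,\qquad \Phi=\sum_i\phi_it^i=\sum_l\frac{y_lt}{1-x_lt},\qquad \Psi=\sum_i\psi_it^i=\sum_l\frac{y_l^2t^2}{1-x_lt}.$$
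Let $g=e^{-F}=\prod_l(1-x_lt)$ and $D=t\,d/dt$. Then
$$\Phi^2-(D-1)\Psi=\sum_{l\ne l'}\frac{y_ly_{l'}t^2}{(1-x_lt)(1-x_{l'}t)}.$$
Clearing denominators gives the following bounds on degrees in $t$:
\begin{equation}\label{e-deg}
\deg g,\ \deg g\Phi,\ \deg g\big(\Phi^2-(D-1)\Psi\big)\le r,\qquad\quad \deg g\Psi\le r+1.
\end{equation}

A bihomogeneous polynomial $Q$ in the $x_l$ and $y_l$ defines the linear functional $\sigma_Q(h)=h(\partial_x,\partial_y)Q$ on polynomials of the same bidegree. It kills $J_s$ if $Q$ has degree at most $s$ in each point. It kills the multiples of $p_{10}$ and $p_{01}$ if $Q$ is invariant under simultaneous translation of the points. If $Q\ne0$ is real and has bidegree $(i,1)$, then
\begin{equation}\label{e-square}
\sigma_{Q^2}(p_{20}^i\,p_{02})>0,
\end{equation}
because this number is $2^{i+1}i!$ times the mean of $Q^2$ for the standard Gaussian measure. The idea of using real squares to prove nonvanishing in plethysms appears in \cite{BCI}.

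For three points, we use the translation invariant polynomials
$$E=\det\begin{pmatrix}1&x_1&y_1\\1&x_2&y_2\\1&x_3&y_3\end{pmatrix},\qquad V=(x_1-x_2)(x_2-x_3)(x_3-x_1).$$
They have degrees $1$ and $2$, respectively, in each point.

\subsection{Some relations in $A_{a,3}$}

Write $u=f_2$ and $v=f_3$, regarded for the moment as indeterminates. For $h\in\C[u,v]$, let
$$\gamma(h)=\psi_2\,\partial h/\partial u+\psi_3\,\partial h/\partial v.$$

\begin{lem}\label{l-rel}
Suppose that $e\ge1$, $a\ge4e-2$, and $w=a+2e\equiv1\pmod3$. Then there is an $e$-dimensional space $W\subseteq\C[u,v]$ of polynomials of weight $w$ such that $\gamma(h)\in(p_{10})$ in $A_{a,3}$ for all $h\in W$. In particular,
\begin{equation}\label{e-hole}
p_{20}^{3e-2}\,p_{02}\in(p_{10})\quad\text{in }A_{4e-2,3}.
\end{equation}
\end{lem}

\begin{proof}
Let $G_N=[t^N]\exp(-ut^2-vt^3)$. In $A_{a,3}/(p_{10})$, we have $G_N=[t^N]g$ and $\gamma(G_N)=-[t^N]g\Psi$. By \eqref{e-deg}, both vanish for $N\ge a+2$. So the product rule allows us to take for $W$ the span of the polynomials
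$$(-u)^mG_{w-2m}=\sum_{2i+3j=w}i(i-1)\cdots(i-m+1)\frac{(-u)^i(-v)^j}{i!\,j!},\qquad0\le m<e.$$
The index $i$ runs over $2,5,8,\dots$ up to $w/2$. Since $w\ge6e-2$, it takes at least $e$ values. A nonzero polynomial in $i$ of degree less than $e$ cannot vanish at all of them, so $\dim W=e$. If $a=4e-2$, then $i$ takes exactly $e$ values. In this case $W$ contains $u^{3e-1}$, which gives \eqref{e-hole}.
\end{proof}

\subsection{The containment for $b=3$}

\begin{theo}\label{t-three}
The containment \eqref{e-zhu} fails for $b=3$ and every $a\ge5$.
\end{theo}

\begin{proof}
Suppose that \eqref{e-zhu} holds.

\textbf{Case 1.} $a\ne7$.

Let $e$ be $1$, $2$, or $3$ according as $a\equiv2$, $0$, or $1\pmod3$. Then Lemma \ref{l-rel} applies, and $w=a+2e\le3a$. A monomial $u^iv^j$ of weight $w$ has $i\ge2$ and has length $i+j=(w-j)/2$. So distinct monomials have distinct lengths, and there are $e$ monomials which occur as the shortest term of an element of $W$. For each of them, we have
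\begin{equation}\label{e-short}
\gamma(u^iv^j)\in\m^{i+j+1}+(p_{10})
\end{equation}
in $A_{a,3}$. By Lemma \ref{l-test}, \eqref{e-short} also holds in $A_{3,a}$.

We now restrict the elements of $\Lambda_3$ to the subspace $p_{10}=p_{01}=0$. On this subspace, we use coordinates $\xi,\bar\xi,\eta,\bar\eta$ defined by
$$x_l=\omega^l\xi+\omega^{-l}\bar\xi,\qquad y_l=\omega^l\eta+\omega^{-l}\bar\eta,$$
where $\omega$ is a primitive cube root of unity. Then
$$u=3\xi\bar\xi,\qquad v=\xi^3+\bar\xi^3,\qquad\psi_2=6\eta\bar\eta,\qquad\psi_3=3(\xi\eta^2+\bar\xi\bar\eta^2).$$
Define the \emph{charge} of a monomial to be its degree in $\xi,\eta$ minus its degree in $\bar\xi,\bar\eta$. The power sums of weight $2$ have charge $0$, and the terms of those of weight $3$ have charge $\pm3$. By (A), an element of $\m^{i+j+1}$ of weight $w$ restricts to a combination of products of these power sums having fewer than $j$ factors of weight $3$. So all of its terms have charge less than $3j$. Thus \eqref{e-short} provides an element of $J_a$ whose restriction has
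\begin{equation}\label{e-top}
3^i\big(2i\,\xi^{i+3j-1}\bar\xi^{\,i-1}\eta\bar\eta+3j\,\xi^{i+3j-2}\bar\xi^{\,i}\eta^2\big)
\end{equation}
as its part of highest charge.

Next we apply the operator $E(\partial_x,\partial_y)^2$. It is $S_3$-invariant and has order $2$ in each point, so it maps $J_a$ into $J_{a-2}$. It differentiates only along our subspace, where it is a nonzero multiple of the square of Cayley's operator $\Omega=\partial_\xi\partial_{\bar\eta}-\partial_{\bar\xi}\partial_\eta$. The operator $\Omega^2$ preserves charge, and it sends \eqref{e-top} to
$$-2\cdot3^i\,i(i-1)(w-2)\,\xi^{i+3j-2}\bar\xi^{\,i-2}\ne0.$$
We obtain $e$ elements of $J_{a-2}$ of bidegree $(a+2e-4,0)$ whose restrictions have distinct highest charges. These restrictions are therefore linearly independent.

On our subspace, Newton's identity reads $p_{N,0}=u\,p_{N-2,0}+v\,p_{N-3,0}$. So by (B), the restriction of the part of $J_{a-2}$ of $y$-degree $0$ is generated over $\C[u,v]$ by $p_{a-1,0}$, $p_{a,0}$, and $p_{a+1,0}$. It is zero in weight $a-2$, it is spanned by $p_{a,0}$ in weight $a$, and it is spanned by $u\,p_{a,0}$ and $v\,p_{a-1,0}$ in weight $a+2$. Hence its dimension in weight $a+2e-4$ is at most $e-1$, a contradiction.

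\textbf{Case 2.} $a=7$.

By \eqref{e-hole}, there is a polynomial $h$ in the $p_{ij}$ such that $p_{20}^4p_{02}-p_{10}h$ vanishes in $A_{6,3}$. Evaluate this expression at seven points, multiply by $y_l^3$, and discard the monomials of degree greater than $3$ in some point. Only the other six points can contribute to the expression, so the result is $0$. Summing over $l$, we find that $\rho=p_{20}^4\,p_{02}\,p_{03}$ lies in $(p_{10})$ in $A_{7,3}$.

The form $\rho$ has length $6$ and weight $13$. By Lemma \ref{l-test}, $\rho\in\m^7+(p_{10})$ in $A_{3,7}$. A product of at least $7$ power sums of total weight $13$ has a factor of weight $1$. Since $E^5V$ is translation invariant and has degree $7$ in each point, it follows that $\sigma_{E^5V}(\rho)=0$. But $\sum_l\partial_{y_l}^3(E^5V)=\pm180(EV)^2$, so $\sigma_{E^5V}(\rho)\ne0$ by \eqref{e-square}.
\end{proof}

\subsection{The graded characters}

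One might hope to replace the map given by \eqref{e-zhu} with another graded surjection. The next theorem shows that this is not possible in general.

\begin{theo}\label{t-char}
Let $e\ge2$, $a=4e-2$, and $\lambda=(6e-4,6e-4,2)$. The Specht module $S^\lambda$ occurs in $R(\Pi_{(a^3)})$ in some degree at most $3e-1$. It does not occur in $R(\Pi_{(3^a)})$ in any such degree.
\end{theo}

\begin{proof}
Take $(|Z|,|X|,|Y|)=\lambda$. Let $H'$ be as in the proof of Lemma \ref{l-test}, and let $H''$ be obtained from $H$ by moving one element from $Y$ to $X$. For an $S_n$-module $M$, the space $M^H$ is the $\lambda$-weight space of the $GL_3$-module $(M\otimes(\C^3)^{\otimes n})^{S_n}$. Up to nonzero scalars, the two simple lowering operators into this weight space are the maps $\av_H$ on $M^{H'}$ and $M^{H''}$. By Schur--Weyl duality, the multiplicity of $S^\lambda$ in $M$ is therefore
$$\dim M^H/(\av_HM^{H'}+\av_HM^{H''}).$$

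Let $M=U$. Under Lemma \ref{l-iso}, the first map is multiplication by $p_{10}$. The second is a nonzero multiple of the derivation $\delta=\sum_ly_l\partial_{x_l}$, as one sees on the $p_\pi$ from $\delta p_{ij}=i\,p_{i-1,j+1}$. Since $U_{\le3e-1}$ is a direct summand of $U$, the multiplicity of $S^\lambda$ in it is the dimension of the image of $\m^{3e-1}$ in
$$A_{r,s}/(p_{10}A_{r,s}+\delta A_{r,s})$$
in bidegree $(6e-4,2)$.

The multiples of $p_{01}$ vanish in this quotient, because $p_{01}h=\delta(p_{10}h)-p_{10}\delta h$. The only products of at least $3e-1$ power sums with this bidegree and no factor of weight $1$ are $p_{20}^{3e-2}p_{02}$ and $p_{20}^{3e-3}p_{11}^2$. Moreover,
$$\delta(p_{20}^{3e-2}p_{11})=p_{20}^{3e-2}p_{02}+2(3e-2)\,p_{20}^{3e-3}p_{11}^2.$$
So the image is spanned by $p_{20}^{3e-2}p_{02}$.

For $(r,s)=(a,3)$, this element is zero by \eqref{e-hole}. For $(r,s)=(3,a)$, let $Q=EV^{e-1}$. Then $\sigma_{Q^2}$ kills $J_a$ and $(p_{10})$. It kills the image of $\delta$ because $\sum_lx_l\partial_{y_l}Q=0$. By \eqref{e-square}, it does not kill $p_{20}^{3e-2}p_{02}$.
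\end{proof}

For example, $S^{(8,8,2)}$ appears in $R(\Pi_{(6^3)})$ by degree $5$, but it does not appear in $R(\Pi_{(3^6)})$ before degree $6$.

\section{Proof by Generating Functions}\label{s-gen}

Throughout this section, $b\ge3$, $k\ge2$, and $w=kb+1$. Let $\bF$, $\bPhi$, and $\bPsi$ be the truncations of $F$, $\Phi$, and $\Psi$ to degree at most $b$ in $t$. We define the forms
$$\rho=[t^w]\,\bF^k\bPsi,\qquad B_j=[t^j]\big(\bPhi^2-(D\bF)\bPsi\big),$$
of lengths $k+1$ and $2$. We will apply Lemma \ref{l-test} to $\rho$.

We begin by describing the $\m$-adic associated graded ring of $\Lambda_b$ in $y$-degree $2$. Let $P$ be the part of $y$-degree $2$ of the polynomial ring on the symbols $f_1,\dots,f_b$, $\phi_1,\dots,\phi_b$, $\psi_2,\dots,\psi_b$. It is a free module over $\C[f_1,\dots,f_b]$. By (A), it maps onto the part of $\bigoplus_\ell\m^\ell/\m^{\ell+1}$ of $y$-degree $2$. Also by (A), the series $F,\Phi,\Psi$ are congruent to $\bF,\bPhi,\bPsi$ modulo $\m^2$ in $\Lambda_b$.

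\begin{lem}\label{l-cone}
The kernel of this map is generated over $\C[f_1,\dots,f_b]$ by $B_{b+2},\dots,B_{2b}$. Moreover, in $\Lambda_b$ we have
\begin{equation}\label{e-B}
B_{b+1}\equiv b\,[t^{b+1}]\,g\Psi\pmod{\m^3}.
\end{equation}
\end{lem}

\begin{proof}
Since $Dg=-g\,DF$, we have
$$g\big(\Phi^2-(DF)\Psi\big)=(D-1)(g\Psi)+g\big(\Phi^2-(D-1)\Psi\big).$$
By \eqref{e-deg}, it follows that $B_j\equiv(j-1)[t^j]g\Psi\pmod{\m^3}$ for $j>b$. This proves \eqref{e-B}, and it shows that $B_j$ is in the kernel for $j\ge b+2$.

The elements $B_{b+2},\dots,B_{2b}$ are linearly independent over $\C[f_1,\dots,f_b]$, because they involve disjoint nonempty sets of products $\phi_i\phi_{i'}$. So the quotient of $P$ by these elements has Hilbert series, by weight,
$$\frac{q^2\left(\qbinom{b+1}{2}+(1-q^b)[b-1]_q\right)}{(1-q)\cdots(1-q^b)}=\frac{q^2\left([b]_q+\qbinom b2\right)}{(1-q)\cdots(1-q^b)}.$$
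Here we have used $\qbinom{b+1}2=\qbinom b2+q^{b-1}[b]_q$. Taking the coefficients of $y_1^2$ and $y_1y_2$ identifies the part of $\Lambda_b$ of $y$-degree $2$ with
$$y_1^2\,\C[x]^{S_1\times S_{b-1}}\oplus y_1y_2\,\C[x]^{S_2\times S_{b-2}},$$
which has the same Hilbert series. Hence there are no further relations.
\end{proof}

Next we find the shortest terms of the power sums of large weight.

\begin{lem}\label{l-lead}
In $\Lambda_b$, for $N\ge(k-1)b+2$, we have
$$f_N\equiv\tfrac1k[t^N]\bF^k,\qquad\phi_N\equiv[t^N]\bF^{k-1}\bPhi,\qquad\psi_N\equiv[t^N]\bF^{k-1}\bPsi\pmod{\m^{k+1}}.$$
Furthermore,
\begin{equation}\label{e-psiw}
\psi_w\equiv\rho+\tfrac1b\,f_b^{k-1}B_{b+1}\pmod{\m^{k+2}}.
\end{equation}
\end{lem}

\begin{proof}
Let $h=1-g$, which has degree at most $b$ in $t$. We have
$$F=\sum_{j\ge1}h^j/j,\qquad\Phi=\sum_{j\ge1}h^{j-1}(g\Phi),\qquad\Psi=\sum_{j\ge1}h^{j-1}(g\Psi).$$
In each sum, the $j$th term has coefficients in $\m^j$, and by \eqref{e-deg} it has degree at most $jb+1$. So the terms with $j<k$ do not contribute to $t^N$. The first three congruences follow, since $h,g\Phi,g\Psi$ are congruent to $\bF,\bPhi,\bPsi$ modulo $\m^2$.

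Modulo $\m^{k+2}$, only the terms $j=k$ and $j=k+1$ contribute to $\psi_w$. The second gives $\rho$. The first has degree at most $w$, so it gives $([t^b]h)^{k-1}[t^{b+1}]g\Psi$. Now use \eqref{e-B}.
\end{proof}

The second term of \eqref{e-psiw} is the source of the failure. It allows a functional to kill $\psi_w$ without killing $\rho$.

\begin{lem}\label{l-fun}
There is a linear functional $\sigma$ on the part of $P$ of length $k+1$ and weight $w$ such that
\begin{enumerate}[(1)]
\item $\sigma(\rho)=1$ and $\sigma(f_b^{k-1}B_{b+1})=-b$,
\item $\sigma$ kills the multiples of $B_{b+2},\dots,B_{2b}$, and
\item for $1\le i\le b-2$, $\sigma$ kills
$$\psi_i\,[t^{w-i}]\bF^k,\qquad f_i\,[t^{w-i}]\bF^{k-1}\bPsi,\qquad\phi_i\,[t^{w-i}]\bF^{k-1}\bPhi.$$
\end{enumerate}
\end{lem}

\begin{proof}
We record the values of $\sigma$ in two generating functions,
\begin{align*}
K(\alpha_1,\dots,\alpha_k,\beta)&=\sum\sigma(f_{b-i_1}\cdots f_{b-i_k}\psi_{b-j})\,\alpha_1^{i_1}\cdots\alpha_k^{i_k}\beta^j,\\
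L(\alpha_1,\dots,\alpha_{k-1},\beta_1,\beta_2)&=\sum\sigma(f_{b-i_1}\cdots f_{b-i_{k-1}}\phi_{b-j_1}\phi_{b-j_2})\,\alpha_1^{i_1}\cdots\alpha_{k-1}^{i_{k-1}}\beta_1^{j_1}\beta_2^{j_2}.
\end{align*}
They are homogeneous of degree $(k+1)b-w=b-1$. Conversely, any two homogeneous polynomials of this degree define a functional, provided that they are symmetric in the $\alpha$'s, that $L$ is symmetric in $\beta_1,\beta_2$, and that $K$ has no term $\beta^{b-1}$. The last condition comes from $\psi_1=0$.

Write $\alpha=(\alpha_1,\dots,\alpha_{k-1})$, and let $K^*(\alpha,\beta)$ be the result of setting $\alpha_k=\beta$ in $bK-\alpha_k\,\partial K/\partial\alpha_k$. Then $\sigma(\rho)=K(1,\dots,1)$, and $\sigma(f_{b-i_1}\cdots f_{b-i_{k-1}}B_{2b-j})$ is the coefficient of $\alpha_1^{i_1}\cdots\alpha_{k-1}^{i_{k-1}}\beta^j$ in $L(\alpha,\beta,\beta)-K^*(\alpha,\beta)$. So (1) and (2) say that
\begin{equation}\label{e-KL}
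K(1,\dots,1)=1,\qquad L(\alpha,\beta,\beta)=K^*(\alpha,\beta)-b\,\beta^{b-1}.
\end{equation}
The three values in (3) are the coefficients of $\beta^{b-i}$ in
$$K(1,\dots,1,\beta),\qquad K(\beta,1,\dots,1),\qquad L(1,\dots,1,\beta).$$
So (3) says that these three polynomials have degree at most $1$ in $\beta$. Since $b\ge3$, this also excludes the term $\beta^{b-1}$ from $K$.

We take $K$ to be symmetric in all of its $k+1$ variables. Let $\mu$ be their mean, and let $M_j$ be the sum of the $j$th powers of their differences from $\mu$. Set
$$K=\mu^{b-1}+\sum_{j=2}^{b-1}c_j\,\mu^{b-1-j}M_j.$$
Then $K(1,\dots,1)=1$. At the point $(1,\dots,1,1+\epsilon)$, we have
$$\mu=1+\frac{\epsilon}{k+1},\qquad M_j=\frac{k^j+(-1)^jk}{(k+1)^j}\,\epsilon^j.$$
The last coefficient is nonzero because $k\ge2$ and $j\ge2$. So we can choose $c_2,\dots,c_{b-1}$ in turn to remove the terms $\epsilon^2,\dots,\epsilon^{b-1}$.

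Now let $\nu$ be the mean of $\alpha_1,\dots,\alpha_{k-1}$, let $\bar\beta=(\beta_1+\beta_2)/2$, and set
$$L=K^*(\alpha,\bar\beta)-b\,\bar\beta^{\,b-1}+\sum_{j=2}^{b-1}c'_j\,\nu^{b-1-j}(\beta_1-\beta_2)^2(\beta_1+\beta_2-2\nu)^{j-2}.$$
This has the required symmetries and satisfies \eqref{e-KL}. At $(1,\dots,1,1+\epsilon)$, the $j$th summand is $c'_j\epsilon^j$. So we can again remove the terms $\epsilon^2,\dots,\epsilon^{b-1}$.
\end{proof}

\begin{theo}\label{t-main}
The containment \eqref{e-zhu} fails whenever $a>b\ge3$ and $a\not\equiv0,1\pmod b$. It fails in degree $(b-1)\lceil a/b\rceil$.
\end{theo}

\begin{proof}
Let $k=\lceil a/b\rceil$. Then $k\ge2$ and $(k-1)b+2\le a\le kb-1$, so that $a+2\le w\le ab$.

In $A_{a,b}$, we have $F=\bF$ and $\Psi=\bPsi$. By \eqref{e-deg},
$$0=[t^w]g\Psi=\sum_{j\ge0}\frac{(-1)^j}{j!}[t^w]\bF^j\bPsi.$$
For $j<k$, the polynomial $\bF^j\bPsi$ has degree at most $kb<w$. The terms with $j>k$ lie in $\m^{k+2}$. Hence $\rho\in\m^{k+2}$ in $A_{a,b}$.

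Now consider the part of $\Lambda_b$ of bidegree $(w-2,2)$. It lies in $\m^{k+1}$ by (A). By Lemma \ref{l-cone} and Lemma \ref{l-fun}(2), $\sigma$ defines a functional on it which kills $\m^{k+2}$. We claim that $\sigma$ also kills $J_a$.

By (B), we need only consider multiples of $f_N$, $\phi_N$, and $\psi_N$ with $N>a$. These three elements lie in $\m^k$. So modulo $\m^{k+2}$, the relevant part of $J_a$ is spanned by $\psi_w$ and the products
$$\psi_i\,f_{w-i},\qquad f_i\,\psi_{w-i},\qquad\phi_i\,\phi_{w-i},\qquad 1\le i\le w-a-1.$$
Since $w-a-1\le b-2$, $\sigma$ kills the products by Lemma \ref{l-lead} and Lemma \ref{l-fun}(3). It kills $\psi_w$ by \eqref{e-psiw} and Lemma \ref{l-fun}(1). This proves the claim.

As $\sigma(\rho)=1$, we conclude that $\rho\notin\m^{k+2}$ in $A_{b,a}$. By Lemma \ref{l-test} and its proof, \eqref{e-zhu} fails in degree $w-(k+1)=k(b-1)$.
\end{proof}

For example, let $(a,b)=(5,3)$. Then $k=2$ and
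$$\rho=f_2^2\psi_3+2f_2f_3\psi_2+2f_1f_3\psi_3.$$
The construction gives
$$K=\tfrac13(\alpha_1\alpha_2+\alpha_1\beta+\alpha_2\beta),\qquad L=\tfrac56\alpha_1(\beta_1+\beta_2)-\tfrac73\beta_1\beta_2.$$
Thus $\sigma$ takes the values $\frac13,\frac13,\frac56,-\frac73$ on $f_2^2\psi_3$, $f_2f_3\psi_2$, $f_2\phi_2\phi_3$, $f_3\phi_2^2$, and it is $0$ on the other monomials. The form $\rho$ corresponds to a polynomial of degree $4$ which lies in $\gr I(\Pi_{(3^5)})$ but not in $\gr I(\Pi_{(5^3)})$.

\section{The $a\equiv0,1$ Case}\label{s-rest}

The residue condition in Theorem \ref{t-main} cannot be removed by using the same form $\rho$. Indeed, the product rule gives
$$(b-1)\rho=[t^w]\Big(\bF^k\cdot(b-D)\bPsi+k\,\bF^{k-1}\bPsi\cdot(b-D)\bF\Big),$$
and $(b-D)\bPsi$ and $(b-D)\bF$ have degree at most $b-1$. So if $a=(k-1)b$ or $a=(k-1)b+1$, then Lemma \ref{l-lead} shows that $\rho\in\m^{k+2}$ in $A_{b,a}$.

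For $b=3$, Theorem \ref{t-three} reaches these residues by means of longer forms. We have not decided \eqref{e-zhu} for $(a,b)=(4,3)$, or for $a>b\ge4$ with $a\equiv0,1\pmod b$. Of these pairs, the family $a=b+1$ seems the most interesting, since the containment there would prove new cases of Foulkes' conjecture.

\end{document}
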